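\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cp}{Cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Ginzburg criterion for the mean field approximation of the SIS process on large networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the SIS (contact) process is from its N-Intertwined Mean Field Approximation (NIMFA) when time is unbounded and the rates may be critical.

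Let $S(t)$ be the expected number of returns of the random walk up to time $t$, and let $\eps_*$ solve $\eps=S(1/\eps)$. On every infinite transitive network without finite traps, the shift of the epidemic threshold from its mean field value and the largest error of NIMFA over all times are both comparable to $\eps_*$, with universal constants. This covers every symmetric kernel on $\mathbb{Z}^n$ or on any torsion-free group. Both quantities are asymptotic to $\eps_*$ when the degree diverges and $S$ varies slowly. On an arbitrary infinite connected transitive graph of degree $d$ the comparison holds up to a factor $\log d$, and a logarithmic loss is unavoidable.

The main tool is a supermartingale built from the capacity of the infected set. It also shows that on any graph of bounded degree the critical infection rate is at most the supremum of the effective resistances to infinity. On $\mathbb{Z}^3$ this lowers the upper bound from $0.339$ to $0.253$.
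\end{abstract}

\section{Introduction}

NIMFA replaces a Markov process on a network by one differential equation per vertex and state. Keliger and R\'ath \cite{KR} proved that on a $d$-regular graph its error has order $1/d$ on bounded time intervals. Their upper bound grows exponentially in time and becomes trivial at times of order $\log d$.

However, NIMFA was introduced in \cite{VOK} to predict two features of the SIS process at infinite time: the epidemic threshold and the endemic level. The threshold is the harder one, because there the mean field equation is not exponentially stable and small errors accumulate. The error is then no longer determined by the degree. For the spread-out lattices it has order $d^{-2/3}$, $d^{-1}\log d$ and $d^{-1}$ in dimensions one, two and at least three \cite{BDS}. We find the rule behind these rates and prove it on general networks.

The rule is a form of the Ginzburg criterion of statistical physics \cite{Gin}. At distance $\eps$ from the mean field threshold, the process remembers its past for a time $1/\eps$. Two related lines of infection meet about $S(1/\eps)$ times in this period, where $S$ counts the returns of the random walk. Each meeting wastes an infection. Hence mean field theory should break down at the solution $\eps_*$ of
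\[
\eps=S(1/\eps).
\]

We prove three results.

Firstly, the criterion is correct on infinite transitive networks. Suppose that the network cannot be divided into finite blocks which hold the walk for much longer than $1/\eps_*$. Then the threshold shift and the worst error of NIMFA lie between $c\eps_*$ and $C\eps_*$, where $c$ and $C$ are universal. If the degree diverges and $S$ varies slowly, both equal $(1+o(1))\eps_*$. We assume nothing about dimension, volume growth or scaling limits. With no assumption on blocks, the comparison holds on all infinite connected transitive graphs up to a factor $\log d$.

Secondly, on every regular network, finite or infinite, we bound the error of NIMFA by a quantity that grows only logarithmically in time.

Lastly, on every network the infection survives as soon as the effective conductances to infinity exceed the recovery rate uniformly. The constant in this statement is optimal.

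Our results concern the SIS process with symmetric rates, and not the general Markov processes of \cite{KR}. We also do not find the optimal logarithmic factor in the presence of traps. We only show that it lies between $\sqrt{\log d}$ and $\log d$.

Section \ref{s:related} reviews earlier work. Section \ref{s:setup} fixes the notation, Section \ref{s:results} states the theorems and Section \ref{s:app} gives examples. Section \ref{s:cap} constructs the supermartingales, and Section \ref{s:proofs} contains the remaining proofs.

\section{Related works}\label{s:related}

Finite time error bounds for NIMFA are proved in \cite{AG,SK,KR}. Ying \cite{Ying} bounds the steady state error of heterogeneous mean field models under stability conditions.

The threshold shift has mostly been studied one geometry at a time. For the spread-out process on $\mathbb{Z}^n$, Bramson, Durrett and Swindle \cite{BDS} found its order. Durrett and Perkins \cite{DP} found the constant for $n\ge2$ through convergence to super-Brownian motion. For $n>4$, van der Hofstad and Sakai \cite{HS} identified it by the lace expansion as the sum of the return probabilities, with a finer error term than ours. Regular trees are treated in \cite{Pem}; see also \cite{Lig}.

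For the nearest neighbour process on $\mathbb{Z}^n$, $n\geq3$, write $G=G(o,o)$ for the Green function. Second moment methods give $2n\lambda_c\le G/(2-G)$ \cite{HL2,Gri}, and Xue \cite{Xue} improved this to $2G-1$. We obtain $G$. The resulting inequality has the form of the infrared bound for spin systems \cite{FSS}, but needs no reflection positivity.

On general graphs, Jahnel, L\"uchtrath and M\"onch \cite{JLM} prove $\lambda_c\le20p_c$ when the bond percolation threshold $p_c$ is below $1/2$. Together with the theorem of Hartarsky, Severo and Teixeira \cite{HST}, this gives $d\lambda_c=O(1)$ on transitive graphs of superlinear growth. Our subject is the finer quantity $d\lambda_c-1$.

Several of our tools have precedents. Proving survival with a test function on finite sets goes back to Harris \cite{Har} and Holley and Liggett \cite{HL1}; an exponential test function is also used in \cite{JLM}. Capacity controls percolation on trees \cite{Lyo}, and one-vertex increments of effective conductance are used in \cite{Bas}. Comparison with branching random walk for extinction, and with oriented percolation for survival, is the strategy of \cite{BDS}. The new ingredients are Lemma \ref{l:gen} and a block construction in which the blocks are defined by the heat kernel.

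\section{Setup}\label{s:setup}

Section \ref{s:net} introduces the process, Section \ref{s:nimfa} its approximation and Section \ref{s:rw} the random walk quantities. The letters $c,C$ denote positive universal constants whose values may change. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(V)$, $e_i$ for the unit vectors, and $|\mu|=\sum_i\mu_i$ for $\mu\ge0$.

\subsection{Networks and the SIS process}\label{s:net}

A \emph{network} is a countable set $V$ with a symmetric matrix $R=(r_{ij})$ of non-negative rates, with zero diagonal and bounded row sums. The set $A_t$ of infected vertices of the SIS process with recovery rate $\delta>0$ has generator
\[
\Gen f(A)=\sum_{i\in A,\,j\notin A}r_{ij}\big(f(A\cup\{j\})-f(A)\big)+\delta\sum_{i\in A}\big(f(A\setminus\{i\})-f(A)\big).
\]
We write $\pr_A$ and $\E_A$ when $A_0=A$. We use the graphical construction, under which the process is monotone, additive and self-dual \cite{Lig}. The process $A^W_t\subseteq A_t$ is \emph{confined to} $W$: it starts from $A\cap W$ and uses only the Poisson marks inside $W$.

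Let $y_i(t)$ be the probability that $i$ is infected at time $t$ if everybody is infected at time $0$. By duality,
\[
y_i(t)=\pr_{\{i\}}(A_t\neq\emptyset).
\]
Thus $y_i(t)$ decreases to a limit $y_i(\infty)$, which is both the endemic level and the survival probability of a single infection.

A network is \emph{regular} if all row sums of $R$ equal $1$. It is \emph{transitive} if it is regular and a group $\Gamma$ of permutations preserving $R$ acts transitively on $V$. In that case we fix $o\in V$ and write $y=y_o$. A $d$-regular graph is viewed as the network with $r_{ij}=1/d$ on its edges. For any graph, $\lambda_c$ is the usual critical infection rate per edge at recovery rate $1$.

\begin{definition}[Leak]
The leak $w$ of an infinite transitive network is the infimum of $\sum_{j\notin F}r_{oj}$ over all $\Gamma$-invariant partitions of $V$ into finite blocks, where $F$ is the block of $o$.
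\end{definition}

An infinite connected transitive graph has $w\ge1/d$. If $V=\Gamma$ is a torsion-free group, then $w=1$, because the block of the identity is a finite subgroup.

\subsection{The N-Intertwined Mean Field Approximation}\label{s:nimfa}

On regular networks we always take $\delta=1-\eps$ with $0\le\eps<1$. The NIMFA equations are $z_i'=-\delta z_i+(1-z_i)\sum_jr_{ij}z_j$ with $z_i(0)=1$. Their solution does not depend on $i$ and satisfies
\begin{equation}\label{eq:z}
z'=-z(z-\eps),\qquad \eps\le z(t)\le\eps+1/t .
\end{equation}

The SIS process is dominated by the branching random walk in which a particle at $i$ dies at rate $\delta$ and places a child at $j$ at rate $r_{ij}$. Started from one particle, this walk is alive at time $t$ with probability $z(t)$. Hence $y_i(t)\le z(t)$.

NIMFA predicts that the threshold is at $\eps=0$. On a transitive network, the \emph{threshold shift} and the \emph{worst error} are
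\[
\eps_c:=\sup\{\eps: y(\infty)=0\},\qquad
\Err:=\sup_{0\le\eps<1}\ \sup_{t\ge0}\ |y(t)-z(t)| .
\]
Letting $t\to\infty$ shows that $\eps_c\le\Err$. For graphs, $d\lambda_c=1/(1-\eps_c)$.

\subsection{Random walk quantities}\label{s:rw}

Let $\Delta f(i)=\sum_jr_{ij}(f(j)-f(i))$, $H_t=e^{t\Delta}$ and $G=\int_0^\infty H_t\d t$. Then $G(i,i)$ is the effective resistance from $i$ to infinity for the conductances $r_{ij}$. On a regular network $\Delta=R-I$, and we put
\begin{gather*}
p(t):=\sup_iH_t(i,i),\qquad q(t):=\sup_i\,(R^2H_t)(i,i),\\
S(T):=\int_0^Tq(t)\d t,\qquad \omega(T):=\frac1T\Big(1+\int_0^Tt\,q(t)\d t\Big)\le\frac1T+S(T).
\end{gather*}
In the transitive case
\[
S(T)=\sum_{n\ge2}R^n(o,o)\,\pr\big(\mathrm{Poisson}(T)\ge n-1\big),
\]
so $S$ is a smoothed count of returns. The value $q(0)=\sum_jr_{oj}^2$ is the normalised squared Frobenius norm used in \cite{KR}, and it equals $1/d$ for graphs.

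The matrices $H_t$ and $R^2H_t$ are positive semidefinite and decrease in $t$ as quadratic forms. So their entries are bounded by $p(t)$ and $q(t)$, both functions are non-increasing, and $S$ is concave. In the transitive case $p$ and $q$ are log-convex by the spectral theorem.

\begin{definition}[Ginzburg scale]
Let $T_*$ be the solution of $T\,S(T)=1$, and put
\[
\eps_*:=\frac1{T_*}=S(T_*),\qquad \vartheta:=\frac{T_*S'(T_*)}{S(T_*)}=T_*^2\,q(T_*)\in(0,1].
\]
\end{definition}

The number $\vartheta$ is the local growth exponent of $S$. Since $S(T)\le q(0)T$, we have $\eps_*\le\sqrt{q(0)}\le1$.

\section{Results}\label{s:results}

Section \ref{s:res} gives the resistance bound and Section \ref{s:err} the error bounds. Our main result, Theorem \ref{t:main}, is stated in Section \ref{s:gin}.

\subsection{Resistance bound}\label{s:res}

\begin{theorem}[Survival from effective resistance]\label{t:res}
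Take any network with $\bar G:=\sup_iG(i,i)<\infty$, and let $k:=\frac12\big(1+\inf_iG(i,i)/\bar G\big)\ge\frac12$. Then for every $i\in V$,
\[
y_i(\infty)\ge1-(\delta\bar G)^{k}.
\]
In particular, on a graph of bounded degree, $\lambda_c$ is at most the supremum of the effective resistances to infinity for unit conductances.
\end{theorem}

We prove Theorem \ref{t:res} in Section \ref{p:res}.

\begin{corollary}\label{c:ir}
On a transient transitive network,
\[
1-\delta\,G(o,o)\le y(\infty)\le1-\delta .
\]
For graphs this gives $1\le d\lambda_c\le G(o,o)$.
\end{corollary}

\subsection{Mean field approximation -- unbounded time}\label{s:err}

In the next two theorems $T$ is a free cutoff for the Green function.

\begin{theorem}[NIMFA upper bound on regular networks]\label{t:reg}
On every regular network, for all $T\ge1$, $t\ge0$, $0\le\eps<1$ and $i\in V$,
\[
0\le z(t)-y_i(t)\le C\Big(S(T)+\frac1T+T\,p(T)\log(2+t/T)\Big).
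\]
\end{theorem}

On a finite network the infection eventually dies out, so some dependence on $t$ is necessary. On infinite transitive networks it disappears, and $S(T)$ has coefficient one.

\begin{theorem}[NIMFA upper bound uniformly in time]\label{t:unif}
Take an infinite transitive network and $T\ge1$.
\begin{enumerate}[(I)]
\item If $T\ge1/w$, then $\Err\le S(T)+C\omega(T)$.
\item If the network is a connected graph of degree $d$, then $\Err\le S(T)+C\omega(T)\log d$.
\end{enumerate}
\end{theorem}

We prove Theorems \ref{t:reg} and \ref{t:unif} in Section \ref{p:err}.

\subsection{The Ginzburg criterion}\label{s:gin}

\begin{proposition}[Lower bound on the threshold shift]\label{t:low}
On every transitive network $\eps_c\ge c\,q(0)$, and for all $T\ge1$,
\[
\eps_c\ge\Big(1-C\sqrt{q(0)}-C\,T S(T)\Big)\,\frac1T\int_0^TS(t)\d t .
\]
\end{proposition}

\begin{theorem}[Ginzburg criterion]\label{t:main}
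$ $
\begin{enumerate}[(I)]
\item On every infinite transitive network,
\[
c\,\eps_*\le\eps_c\le\Err\le C\,\eps_*\Big(1+\frac{\eps_*}{w}\Big).
\]
\item On every infinite connected transitive graph of degree $d$,
\[
c\,\eps_*\le\eps_c\le\Err\le C\,\eps_*\log d .
\]
\item Take a sequence of infinite transitive networks with $q(0)\to0$ and $\vartheta\to0$. Assume either that $\eps_*=O(w)$, or that the networks are connected graphs with $\vartheta\log^2d\to0$. Then
\[
\eps_c/\eps_*\to1\qquad\text{and}\qquad\Err/\eps_*\to1 .
\]
\end{enumerate}
\end{theorem}

We prove Proposition \ref{t:low} and Theorem \ref{t:main} in Section \ref{p:gin}. By a network without finite traps we mean one with $w\ge\eps_*$.

\section{Applications}\label{s:app}

\subsection{Lattices and trees}

On $\mathbb{Z}^3$ and $\mathbb{Z}^4$ the Green function equals $1.5163\ldots$ and $1.2394\ldots$ at the origin. Corollary \ref{c:ir} gives
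\[
\lambda_c(\mathbb{Z}^3)\le0.253,\qquad\lambda_c(\mathbb{Z}^4)\le0.155 .
\]
The upper bounds of \cite{Xue} are $0.339$ and $0.185$, and the classical lower bounds are $1/5$ and $1/7$. On the $d$-regular tree we get $\lambda_c\le\frac{d-1}{d(d-2)}$. Since $\lambda_c\ge1/d$, the constant in Theorem \ref{t:res} cannot be improved.

\subsection{Spread-out and long range networks}

Every symmetric kernel on a torsion-free group has $w=1$. Thus $\eps_c\asymp\Err\asymp\eps_*$ for all such kernels, however anisotropic or heavy tailed.

Next take an infinite connected transitive graph of degree $D$ and join all pairs within distance $\ell$. Given an invariant partition into finite blocks, every vertex has a neighbour of the original graph outside its block. Comparing the balls of radii $\ell-1$ and $\ell$ gives $w\ge(D+1)^{-2}$. So the criterion holds uniformly in $\ell$.

Suppose now that $q(t)\asymp d^{-1}(1+t)^{-\nu/2}$, where $\nu$ is fixed and $d\to\infty$. Then
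\[
\eps_*\asymp\begin{cases}d^{-2/(4-\nu)}&\text{if }\nu<2,\\ d^{-1}\log d&\text{if }\nu=2,\\ d^{-1}&\text{if }\nu>2,\end{cases}
\]
and $\vartheta\to0$ when $\nu\ge2$. For the spread-out lattice $\mathbb{Z}^\nu$ we recover the critical value asymptotics of \cite{BDS} and \cite{DP}. The kernel $r_{0j}\propto(\ell+|j|)^{-1-s}$ on $\mathbb{Z}$, with $1<s<2$, has this form with $d=\ell$ and $\nu=2/s$. Its shift therefore has order $\ell^{-s/(2s-1)}$.

\subsection{Finite networks}

On any $d$-regular graph, Theorem \ref{t:reg} with $T=\sqrt d$ bounds the error by $Cd^{-1/2}\log(2+t)$.

If the graph is an expander, then $p(t)\le|V|^{-1}+e^{-xt}$ and $q(t)\le|V|^{-1}+e^{-xt}/d$, where $x$ is the spectral gap. Take $T=d+x^{-1}\log|V|$ and assume $dT\le|V|$. Then the bound $O(1/d)$ of \cite{KR} persists up to time $\exp(|V|/(dT))$, uniformly in $\eps$.

\subsection{A chain of cliques}

The logarithm in Theorem \ref{t:main} (II) cannot be removed. Consider the Cartesian product of the complete graph $K_{d-1}$ with $\mathbb{Z}$, for large $d$. Here $q(t)\asymp1/d$ for $t\le d$, so $\eps_*\asymp d^{-1/2}$.

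In an isolated clique the number of infected vertices is a birth and death chain. For $\eps\le1/2$, one initial infection causes an expected total infected time of at most
\[
\sum_{n\ge1}\delta^{-n}e^{-n(n-1)/(2d)}\le C\sqrt d\,e^{C\eps^2d}.
\]
Each infected vertex sends infections to other cliques at rate $2/d$. We dominate the process by letting each of these start an independent copy of the clique process. The copies form a branching process, which is subcritical if $\eps^2d\le c\log d$. Hence $\eps_c\ge c\,\eps_*\sqrt{\log d}$.

\section{Capacity supermartingales}\label{s:cap}

Section \ref{s:gen} proves the inequality behind all our survival estimates. Section \ref{s:cut} applies it to a truncated Green function, and Section \ref{s:grow} deduces that capacity grows.

\subsection{The generator inequality}\label{s:gen}

Let $Q$ be a symmetric kernel on $V$ with bounded non-negative entries, strictly positive definite on finitely supported vectors. For a bounded function $\varphi$ and a finite set $A$, define
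\begin{equation}\label{eq:Phi}
\Phi(A):=\max\big\{2\langle\mu,\varphi\rangle-\langle\mu,Q\mu\rangle:\ \mu\ge0,\ \operatorname{supp}\mu\subseteq A\big\}.
\end{equation}
From now on $\mu$ is the unique maximiser. The function $v:=\varphi-Q\mu$ vanishes on $\operatorname{supp}\mu$ and is non-positive on $A$. In particular $\Phi(A)=\langle\mu,\varphi\rangle=\langle\mu,Q\mu\rangle$. Adding a vertex with $\varphi\le0$ to $A$ does not change $\Phi$.

If $\varphi$ and $Q$ depend smoothly on a parameter, then, by uniqueness of $\mu$, the derivative of $\Phi(A)$ is found by differentiating \eqref{eq:Phi} with $\mu$ held fixed. Since $|A_t|$ has all moments, Dynkin's formula applies to all functions used below.

Put $\chi(u):=(1-e^{-u})/u\le1$.

\begin{lemma}[Generator inequality]\label{l:gen}
Take any network. Suppose that $Q(i,i)\le\kappa$ and $\varphi(i)\le\sqrt{u\,Q(i,i)}$ for all $i$. Then at every finite set $A$,
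\[
e^{\Phi}\Gen e^{-\Phi}\le\chi(u)\Big[\kappa\delta e^u\|\mu\|^2+\langle\mu,\Delta(2Q-\kappa I)\mu\rangle-2\langle\mu,\Delta\varphi\rangle\Big].
\]
\end{lemma}

\begin{proof}
Let $A'=\operatorname{supp}\mu$. If $i$ recovers, the test vector $\mu-\mu_ie_i$ shows that $\Phi$ drops by at most $\ell_i^-:=Q(i,i)\mu_i^2$. On $A'$ we have $Q(i,i)\mu_i\le(Q\mu)(i)=\varphi(i)$, so $\ell_i^-\le u$. By convexity, $e^{\ell^-_i}-1\le\chi(u)e^u\ell_i^-$. Thus recoveries contribute at most $\chi(u)\kappa\delta e^u\|\mu\|^2$.

If $j$ becomes infected, the test vectors $\mu+xe_j$ show that $\Phi$ rises by at least
\[
\ell_j^+:=\max_{x\ge0}\big(2xv_j-Q(j,j)x^2\big)=\frac{(v_j)_+^2}{Q(j,j)}\le u .
\]
By concavity, $1-e^{-\ell_j^+}\ge\chi(u)\ell_j^+$. The same formula gives $\ell_j^+=0$ for $j\in A$. When $j$ is infected by $i$, we choose $x=\mu_i$:
\[
\sum_{i\in A,\,j\notin A}r_{ij}\ell_j^+\ \ge\sum_{i\in A',\,j\notin A'}r_{ij}\ell_j^+\ \ge\sum_{i\in A',\,j\notin A'}r_{ij}\big(2\mu_iv_j-\kappa\mu_i^2\big).
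\]
Since $v=0$ on $A'$, the terms $r_{ij}\mu_iv_j$ sum to $\langle\mu,\Delta v\rangle$. The terms $r_{ij}\mu_i^2$ sum to at most $\frac12\sum_{i,j}r_{ij}(\mu_i-\mu_j)^2=-\langle\mu,\Delta\mu\rangle$. So infections contribute at most $-\chi(u)\langle\mu,\Delta(2v+\kappa\mu)\rangle$. It remains to insert $v=\varphi-Q\mu$.
\end{proof}

The lemma suggests choosing $2Q-\kappa I$ proportional to a Green function.

\subsection{The truncated kernel}\label{s:cut}

In the rest of Section \ref{s:cap} the network is regular. We fix the universal constants
\[
\alpha=10^{-3},\qquad\eta=\alpha^2/1024,\qquad c_1=\eta^2/60,
\]
and $L\ge4$ such that $4e^{8-2L}\le c_1^2$. For a scale $T\ge1$ define
\begin{gather*}
a:=\frac LT,\qquad J:=\int_0^Te^{as}H_s\d s,\qquad g:=\sup_iJ(i,i),\qquad K:=\frac12\Big(I+\frac Jg\Big),\\
k:=\inf_iK(i,i),\qquad\beta:=2e^{3L}Tp(T),\qquad\gamma:=\frac1g-a-2\beta,\qquad\sigma:=1-\gamma+\beta .
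\end{gather*}
We have $\frac12\le k\le K(i,i)\le1$, and $k=1$ in the transitive case. Since $J(i,i)\ge1-e^{-T}$, we have $1/g\le1+1/T\le2$, and so $\gamma<1$.

The \emph{capacity} $\cp(A)$ is the value of \eqref{eq:Phi} for $Q=K$ and $\varphi=1$. Thus $1/\cp(A)$ is the least $K$-energy of a probability measure on $A$, and $\cp(A)\ge1$ if $A\ne\emptyset$. Let $\one$ denote the kernel with all entries $1$. For $Q=K+b\one$ and a constant $\varphi=h>0$,
\begin{equation}\label{eq:const}
\Phi(A)=\frac{h^2}{b+1/\cp(A)} .
\end{equation}

\begin{lemma}[Size of the parameters]\label{l:par}
We have $a+\beta\le C\omega(T)$. Each of $g-1$, $\sigma$ and $1-k$ is at most $S(T)+C\omega(T)$.
\end{lemma}

\begin{proof}
Splitting the spectrum of $R$ at $1/2$ gives $p(s)\le e^{-s/2}+4q(s)$. Hence
\[
Tp(T)\le\frac2T\int_0^Ts\,p(s)\d s\le8\omega(T).
\]
The diagonal entries of $\int_0^T(I-R^2)H_s\d s=(I+R)(I-H_T)$ are at most $1$. Therefore $\int_0^TH_s(i,i)\d s\le1+S(T)$. The bound on $g$ now follows from $e^{as}\le1+e^Ls/T$. Finally, $\sigma\le g-1+a+3\beta$ and $1-k\le g-1+e^{-T}$.
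\end{proof}

\begin{lemma}\label{l:cut}
Let $Q=x(K+b\one)$ with $x>0$ and $0\le b\le\beta$. If $\varphi\le\sqrt{kxu}$, then
\begin{multline*}
e^{\Phi}\Gen e^{-\Phi}\le\chi(u)\Big[x\big(\delta(1+\beta)e^u-\gamma\big)\|\mu\|^2-2ax\langle\mu,K\mu\rangle\\
+2e^Lp(T)x|\mu|^2-2\langle\mu,\Delta\varphi\rangle\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:gen} with $\kappa=x(1+b)$. We have $\Delta\one=0$ and $\Delta J=e^LH_T-I-aJ$. Since $J/g=2K-I$,
\[
x^{-1}\Delta(2Q-\kappa I)=\frac{\Delta J}g-b\Delta=\frac{e^L}gH_T-\Big(\frac1g-a\Big)I-2aK-b\Delta .
\]
Now use $\langle\mu,H_T\mu\rangle\le p(T)|\mu|^2$, $1/g\le2$ and $-\langle\mu,\Delta\mu\rangle\le2\|\mu\|^2$.
\end{proof}

\subsection{Growth of capacity}\label{s:grow}

Assume that $\eps>\sigma$. Then $\gamma-\delta(1+\beta)\ge\eps-\sigma>0$. Define $u>0$ by $\delta(1+\beta)e^u=\gamma$. As $\gamma<1$,
\begin{equation}\label{eq:u}
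u\ge1-e^{-u}\ge\eps-\sigma .
\end{equation}
We also put
\[
\tau:=T/\chi(u),\qquad\theta:=ku\,e^{8-2L},\qquad M:=1/\beta .
\]

\begin{proposition}[Laplace transform bound]\label{p:lap}
Let $W,D\subseteq V$. Let $\varphi_t$, $0\le t\le T$, be functions that are smooth in $t$, with $\varphi_t$ and $\partial_t\varphi_t$ uniformly bounded, such that
\[
(\partial_t+\Delta)\varphi_t=0\text{ on }W,\qquad\varphi_t\le0\text{ off }W,\qquad\varphi_t\le\sqrt{ku}\,e^{at}.
\]
Suppose that $\varphi_T\le h_1 1_D$, and that $\varphi_0\ge h_0$ on the finite set $A\subseteq W$, where $h_0,h_1>0$. Then
\[
\E_A\exp\big(-e^{-2L}h_1^2\cp(A^W_\tau\cap D)\big)\le\exp\Big(-\frac{h_0^2}{\beta+1/\cp(A)}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Phi_t$ be given by \eqref{eq:Phi} with $\varphi_t$ and
\[
Q_t=e^{2at}K+\Big(2e^Lp(T)\int_t^Te^{2as}\d s\Big)\one .
\]
Lemma \ref{l:cut} applies with $x=e^{2at}$. The first term in its bracket vanishes by the choice of $u$. On subsets of $W$, the other three terms add up to $\partial_t\Phi_t$. Infections outside $W$ do not change $\Phi_t$. Hence $\exp(-\Phi_{\chi(u)s}(A_s^W))$, $0\le s\le\tau$, is a supermartingale. To conclude, note that $\Phi_T(\cdot)\le e^{-2L}h_1^2\cp(\cdot\cap D)$, and bound $\Phi_0(A)$ from below by \eqref{eq:const}.
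\end{proof}

We will obtain inequalities of the form
\begin{equation}\label{eq:step}
\E_A\,e^{-\theta Y'(A_\tau)}\le e^{-2\theta(Y(A)\wedge M)}\qquad\text{for all finite }A,
\end{equation}
where $Y,Y'\ge0$ vanish at $\emptyset$ and the process may be confined.

\begin{claim}\label{c:step}
Assume \eqref{eq:step}.
\begin{enumerate}[(I)]
\item If $Y(A)\ge M$, then $\pr_A(Y'(A_\tau)<M)\le e^{-\theta M}$.
\item If $Y'=Y$, the chain $(A_{n\tau})_{n\ge0}$ hits $\emptyset$ before $\{Y\ge M\}$ with probability at most $e^{-\theta Y(A)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (I) is Markov's inequality. Part (II) is optional stopping, since $e^{-\theta Y(A_{n\tau})}$ is a supermartingale until $Y\ge M$.
\end{proof}

\section{Proofs}\label{s:proofs}

The three subsections below follow the order of Section \ref{s:results}.

\subsection{Proof of the resistance bound stated in Section \ref{s:res}}\label{p:res}

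\begin{proof}[Proof of Theorem \ref{t:res}]
We may assume $\delta\bar G<1$. Define $u>0$ by $e^{-u}=\delta\bar G$. Apply Lemma \ref{l:gen} with
\[
Q=\tfrac12(I+G/\bar G),\qquad\kappa=1,\qquad\varphi=\sqrt{ku}.
\]
Since $\Delta G=-I$, the bracket equals $(\delta e^u-1/\bar G)\|\mu\|^2=0$. Thus $e^{-\Phi(A_t)}$ is a supermartingale, and it equals $1$ after extinction. The extinction probability from $\{i\}$ is therefore at most $e^{-\Phi(\{i\})}\le e^{-ku}$. For the last statement, let $R$ be the adjacency matrix and $\delta=1/\lambda$.
\end{proof}

\subsection{Proofs of the error bounds stated in Section \ref{s:err}}\label{p:err}

We begin with times below the cutoff.

\begin{lemma}\label{l:short}
On a regular network, $z(t)-y_i(t)\le\sigma+\beta+3(1-k)$ for all $t\le T$.
\end{lemma}

\begin{proof}
By \eqref{eq:z} we have $|z'(s)|\le1/s$, so $z(t)-z(t/k)\le1/k-1\le2(1-k)$. We may therefore assume $z(t/k)>\sigma$. For $0\le s\le t$ put
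\[
\zeta_s=z(s/k)-\sigma,\qquad u_s=-\log(1-\zeta_s),\qquad b_s=2e^Lp(T)s\le\beta .
\]
Let $\Phi_s$ be given by $Q=K+b_s\one$ and $\varphi=\sqrt{ku_s}$. Then
\[
\partial_s\Phi_s=\frac{u_s'}{u_s}\Phi_s-b_s'|\mu|^2 .
\]
We have $\delta(1+\beta)-\gamma(1-\zeta_s)\le\zeta_s-\eps+\sigma=z(s/k)-\eps$. Consequently,
\[
\chi(u_s)\big(\delta(1+\beta)e^{u_s}-\gamma\big)\le\frac{\zeta_s\,(z(s/k)-\eps)}{u_s(1-\zeta_s)}\le-\frac{ku_s'}{u_s}.
\]
The right side is non-negative, and $k\|\mu\|^2\le\langle\mu,Q\mu\rangle=\Phi_s$. So Lemma \ref{l:cut} gives $e^{\Phi_s}\Gen e^{-\Phi_s}\le-\partial_s\Phi_s$. This means that $\exp(-\Phi_{t-s}(A_s))$ is a supermartingale. By \eqref{eq:const} and concavity,
\[
y_i(t)\ge1-e^{-ku_t/(1+\beta)}\ge\frac{k\zeta_t}{1+\beta}\ge z(t/k)-\sigma-\beta-(1-k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
For $t\le T$ use Lemmas \ref{l:short} and \ref{l:par}. For $t>T$ we have $z(t)\le\eps+1/T$, so we may assume $\eps>\sigma$. Proposition \ref{p:lap} with $W=D=V$ and $\varphi_t=\sqrt{ku}$ gives
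\begin{equation}\label{eq:global}
\E_Ae^{-\theta\cp(A_\tau)}\le\exp\Big(-\frac{ku}{\beta+1/\cp(A)}\Big).
\end{equation}
As $ku\ge4\theta$, this implies \eqref{eq:step} with $Y=Y'=\cp$.

Let $n=\lceil t/T\rceil$ and $\pi=1\wedge ne^{-\theta M}$. By Claim \ref{c:step}, the process started from $A$ is alive at time $n\tau\ge t$ with probability at least $(1-\pi)(1-e^{-\theta\cp(A)})$. Apply this at time $\tau$ and use \eqref{eq:global} with $A=\{i\}$:
\[
y_i(t)\ge(1-\pi)\big(1-e^{-ku/(1+\beta)}\big)\overset{\eqref{eq:u}}{\ge}\eps-\sigma-\beta-(1-k)-u\pi .
\]
Since $\theta M\ge cu/\beta$, we have $u\pi\le C\beta\log(1+n)$. Lemma \ref{l:par} completes the proof.
\end{proof}

To remove the logarithm of time, we pass the infection along an infinite sequence of blocks. In the rest of this subsection the network is infinite and transitive.

\begin{definition}[Heat kernel blocks]
We call $T$ a \emph{doubling time} if $s^2p(s)\le T^2p(T)$ for all $s\in[\eta T,T]$. For such a $T$ write $p=p(T)$, and define the $\Gamma$-invariant pseudometric
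\[
\rho(i,j):=p^{-1}\sup_{s\ge T/2}\ \sup_{l\in V}\ |H_s(i,l)-H_s(j,l)| .
\]
Let $B(i,x)$ denote its closed balls. A set is \emph{separated} if its points have mutual distances larger than $2\alpha$. Let $\bar H(i,j):=\max_{T/2\le s\le T}H_s(i,j)$, and write $i\approx j$ if $\bar H(i,j)>p/100$. Finally,
\[
N(i):=\{j:H_T(i,j)>p/16\},\qquad W(i):=\{l:i\approx j\approx l\text{ for some }j\}.
\]
\end{definition}

The relation $\approx$ is symmetric and reflexive, and $B(i,6\alpha)\subseteq N(i)\subseteq W(i)$. Also $|N(i)|\le16/p$, so these balls are finite. We write $H^W$ for the heat kernel killed outside $W$.

\begin{lemma}[Geometry of the blocks]\label{l:geo}
Let $T$ be a doubling time.
\begin{enumerate}[(I)]
\item $\sum_jr_{ij}\rho(i,j)^2\le512/T$ and $|B(i,\alpha)|\ge\eta^2/(2p)$.
\item If $j\in N(i)$ and $l\in B(i,6\alpha)$, then $H_T^{W(i)}(j,l)\ge p/30$.
\item If $Z$ is separated, then $W(i)$ meets $W(j)$ for at most $C$ points $j\in Z$.
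\end{enumerate}
\end{lemma}

\begin{proof}
(I) Write $H_s(i,l)-H_s(j,l)=\langle H_{T/4}(e_i-e_j),H_{s-T/4}e_l\rangle$. By Cauchy--Schwarz and $p(T/2)\le4p$,
\[
\rho(i,j)^2\le8\big(p(T/2)-H_{T/2}(i,j)\big)/p .
\]
By convexity, $-p'(T/2)\le4p(T/4)/T\le64p/T$. Averaging the display against $r_{ij}$ gives the first claim. Averaging it against $H_{\eta T}(i,j)$ gives
\[
\sum_jH_{\eta T}(i,j)\rho(i,j)^2\le512\eta=\alpha^2/2 .
\]
So $H_{\eta T}(i,\cdot)$ gives mass at least $1/2$ to $B(i,\alpha)$. Its entries are at most $p(\eta T)\le p/\eta^2$, and the second claim follows.

(II) We have $H_T(j,l)\ge(1/16-6\alpha)p$. Since $i\approx j$ and $i\approx l$, both $\bar H(\cdot,j)$ and $\bar H(\cdot,l)$ are at most $p/100$ outside $W(i)$. By the strong Markov property, paths which leave $W(i)$ during $[0,T/2]$ contribute at most $p/100$ to $H_T(j,l)$. By time reversal the same holds for $[T/2,T]$. Finally, $1/16-6\alpha-2/100>1/30$.

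(III) The spectral theorem gives $\|\Delta H_se_i\|\le(4/T)\|H_{T/4}e_i\|\le8\sqrt p/T$ for $s\ge T/2$. Therefore
\[
\|\bar H(i,\cdot)\|\le\|H_{T/2}e_i\|+\int_{T/2}^T\|\Delta H_se_i\|\d s\le5\sqrt p ,
\]
and $U=\{l:\bar H(i,l)>p/200\}$ has at most $C/p$ elements.

The function $\bar H/p$ is $1$-Lipschitz for $\rho$ in each variable. Hence $B(j,\alpha)\subseteq U$ for every vertex $j$ that is one $\approx$-step from $B(i,2\alpha)$. By (I), a separated set of such vertices has at most $C$ points. In particular, all such vertices are covered by $C$ balls of radius $2\alpha$. Iterating, a separated set has at most $C^4$ points within four $\approx$-steps of $i$.
\end{proof}

Now let $T\ge1$ be a doubling time with $\eps>\sigma$, and use the notation of Section \ref{s:grow}. Put
\[
Y_i(A):=\cp(A\cap N(i)),\qquad X:=\theta M=e^{8-2L}u/\beta .
\]
We call $i$ \emph{good} for $A$ if $Y_i(A)\ge M$.

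Suppose that $\rho(i,j)\le5\alpha$. Apply Proposition \ref{p:lap} to $A\cap N(i)$ with $W=W(i)$, $D=B(j,\alpha)\subseteq N(j)$ and $\varphi_t=\sqrt u\,H^W_{T-t}1_D$. By Lemma \ref{l:geo} we can take $h_0=c_1\sqrt u$ and $h_1=\sqrt u$. Since $c_1^2u\ge4\theta$, we obtain
\begin{equation}\label{eq:local}
\E_A\exp\big(-\theta Y_j(A_\tau^{W(i)})\big)\le\exp\big(-2\theta(Y_i(A)\wedge M)\big).
\end{equation}
By monotonicity, this also holds with any larger set in place of $W(i)$.

\begin{lemma}[Survival from a good block]\label{l:block}
There is a universal $C_1$ with the following property. Assume that either
\begin{enumerate}[(a)]
\item $\eta T\ge1/w$, or
\item the network is a connected graph of degree $d$, and $u\ge1/T+C_1\beta\log d$.
\end{enumerate}
If $o$ is good for $A$, then the process started from $A$ dies out with probability at most $Ce^{-cX}$.
\end{lemma}

\begin{proof}
We will find a separated sequence $o=o_0,o_1,\dots$ of distinct vertices and an integer $n\ge1$ with the following property.
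\begin{itemize}
\item[$(*)$] If $o_m$ is good at time $0$, then for the process confined to $W(o_m)\cup W(o_{m+1})$, both $o_m$ and $o_{m+1}$ are good at time $n\tau$, except with probability $\pi\le Ce^{-X/2}$.
\end{itemize}

We first show that $(*)$ suffices. Consider the sites $(m,x)$ with integers $0\le m\le x$, and oriented bonds from $(m,x)$ to $(m,x+1)$ and $(m+1,x+1)$. Call $(m,x)$ closed if $o_m$ is good at time $xn\tau$ and the event in $(*)$, started at that time, fails. An infinite path of non-closed sites from $(0,0)$ implies survival.

By Lemma \ref{l:geo} (III), any $\ell$ sites contain at least $c\ell$ sites such that those on a common level use disjoint regions. Conditioning level by level, all $\ell$ sites are closed with probability at most $\pi^{c\ell}$. If there is no infinite path, the contour argument \cite[Section 10]{Dur} shows that for some $\ell\ge1$, one of at most $C^\ell$ deterministic sets of $\ell$ sites is closed. Summing over $\ell$ proves the lemma when $X$ is large. For bounded $X$ the lemma is trivial.

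To construct the sequence, let $Z$ be a maximal separated set containing $o$. Every vertex is within distance $2\alpha$ of $Z$.

\emph{Case (a).} Join two vertices if their distance is at most $\alpha$. The components form a $\Gamma$-invariant partition. If they were finite, Lemma \ref{l:geo} (I) would give
\[
w\le\sum_{j:\,\rho(o,j)>\alpha}r_{oj}\le\frac{512}{\alpha^2T}=\frac1{2\eta T},
\]
contradicting (a). So they are infinite. Now join points of $Z$ at distance at most $5\alpha$. This graph is locally finite, and the component of $o$ is infinite. It therefore contains an infinite self-avoiding path from $o$. By \eqref{eq:local} and Claim \ref{c:step} (I), this path satisfies $(*)$ with $n=1$.

\emph{Case (b).} Since $w\ge1/d$, we may assume $\eta T<d$. Our assumption on $u$ then gives
\begin{equation}\label{eq:poly}
X\ge cC_1\log d,\qquad 1/p\le CTX/u\le Cd^2X .
\end{equation}
We take $C_1$ large, so in particular $X\ge1$. Join $i,j\in Z$ if an edge connects $B(i,2\alpha)$ with $B(j,2\alpha)$. This graph is infinite, connected and locally finite. Let $(o_m)$ be an infinite self-avoiding path in it from $o$. Fix $m$, and let $\{l,l'\}$ be an edge with $l\in B(o_m,2\alpha)$ and $l'\in B(o_{m+1},2\alpha)$. Below, the process is confined as in $(*)$, and a step has duration $\tau$.

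Suppose that $o_m$ is good. Apply Proposition \ref{p:lap} as for \eqref{eq:local}, but with $D=\{l\}$ and $h_0=\sqrt u\,p/30$. Since $u/\beta\ge1$,
\[
\pr(l\in A_\tau)\ge1-\exp\big(-up^2/(1800\beta)\big)\ge cp^2 .
\]
The function $t\mapsto\pr(l\in A_t)$ is $1$-Lipschitz, and
\[
\tfrac{\mathrm d}{\mathrm dt}\pr(l'\in A_t)\ge d^{-1}\pr(l\in A_t)-2\pr(l'\in A_t).
\]
Hence $\pr(l'\in A_\tau)\ge cp^4/d$.

Next suppose that $l'$ is infected, so that $Y:=Y_{o_{m+1}}\ge1$. Let $f=1-e^{-\beta Y/2}$. Since $\beta/2\le\theta$, Jensen's inequality and \eqref{eq:local} give
\[
\E_Af(A_\tau)\ge1-e^{-\beta Y(A)}\ge\tfrac32f(A)\qquad\text{whenever }Y(A)<M .
\]
Thus $(2/3)^xf(A_{x\tau})$, $x=0,1,\dots$, is a submartingale until $o_{m+1}$ becomes good. By optional stopping, this happens within $n_1=\lceil C/p\rceil$ steps with probability at least
\[
1-e^{-\beta/2}-(2/3)^{n_1}\ge cp ,
\]
where we used $p\le\beta\le1$.

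So whenever $o_m$ is good, $o_{m+1}$ becomes good within $n_1+1$ steps with probability at least $cp^5/d$. By Claim \ref{c:step} (I), a good vertex stops being good in one step with probability at most $e^{-X}$. Taking $n=\lceil e^{X/2}\rceil$, we obtain
\[
\pi\le2ne^{-X}+(1-cp^5/d)^{\lfloor n/(n_1+1)\rfloor}.
\]
By \eqref{eq:poly}, $np^6/d\ge e^{X/4}$ if $C_1$ is large enough. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Denote the given cutoff by $T_0$. Put $\Lambda=1$ in part (I) and $\Lambda=\log d$ in part (II). For $t\le T_0$ the bound follows from Lemmas \ref{l:short} and \ref{l:par}, as $k=1$. For $t\ge T_0$ we have $z(t)\le\eps+1/T_0$. So it suffices to prove
\begin{equation}\label{eq:goal}
y(\infty)\ge\eps-S(T_0)-C\Lambda\,\omega(T_0).
\end{equation}

Let $T$ be the smallest doubling time in $[T_0/\eta,\infty)$, with $T=\infty$ if there is none. For $T_0\le t<T$, a maximiser of $s^2p(s)$ on $[T_0,t]$ must be smaller than $T_0/\eta$, since otherwise it would be a doubling time. Hence
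\begin{equation}\label{eq:decay}
p(t)\le\eta^{-2}T_0^2\,p(T_0)/t^2\qquad\text{for }T_0\le t<T,
\end{equation}
and by continuity this extends to $t=T$ if $T$ is finite.

If $T=\infty$, then \eqref{eq:decay} and Lemma \ref{l:par} at scale $T_0$ give $G(o,o)\le1+S(T_0)+C\omega(T_0)$. In this case \eqref{eq:goal} follows from Corollary \ref{c:ir}.

Let $T<\infty$, and take the parameters of Section \ref{s:cut} at scale $T$. Split the integral defining $g$ at $T_0$. On $[0,T_0]$ use $e^{as}\le e^{Ls/T_0}$ and Lemma \ref{l:par} at scale $T_0$, and on $[T_0,T]$ use \eqref{eq:decay}. Together with \eqref{eq:decay} at $t=T$, this gives
\begin{equation}\label{eq:transfer}
a+\beta\le C\omega(T_0),\qquad\sigma\le S(T_0)+C\omega(T_0).
\end{equation}
We may assume that the right side of \eqref{eq:goal} is positive. If its constant is large enough, then $\eps>\sigma$, and by \eqref{eq:u} Lemma \ref{l:block} applies. Put $\pi_1=1\wedge Ce^{-cX}$. By that lemma, \eqref{eq:local} and Claim \ref{c:step} (II),
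\begin{equation}\label{eq:surv}
\pr_A(\text{survival})\ge(1-\pi_1)\big(1-e^{-\theta Y_o(A)}\big)\qquad\text{for all finite }A.
\end{equation}

It remains to start from one vertex without losing a constant factor. Apply Proposition \ref{p:lap} with $W=V$, $A=\{o\}$ and
\[
\varphi_t=\sqrt u\,\Big(\frac{2H_{2T-t}(o,\cdot)}{p(2T)}-1\Big).
\]
As $T$ is a doubling time, $-p'(T)/p(T)\le2/T$. By log-convexity, $-p'(s)/p(s)\le2/T$ for all $s\ge T$. Therefore
\[
\varphi_t\le\sqrt u\,(2e^{2t/T}-1)\le\sqrt u\,e^{4t/T}\le\sqrt u\,e^{at}.
\]
Moreover, $p(2T)/2\ge e^{-2}p(T)/2>p(T)/16$, so $\varphi_T\le0$ outside $N(o)$. We can thus take $D=N(o)$, $h_1=e^4\sqrt u$ and $h_0=\sqrt u$. This yields
\[
\E_{\{o\}}e^{-\theta Y_o(A_\tau)}\le e^{-u/(1+\beta)} .
\]
Using \eqref{eq:surv} at time $\tau$, and then \eqref{eq:u},
\[
y(\infty)\ge(1-\pi_1)\big(1-e^{-u/(1+\beta)}\big)\ge\eps-\sigma-\beta-u\pi_1 .
\]
Finally, $u\pi_1\le Cue^{-cu/\beta}\le C\beta$. Together with \eqref{eq:transfer}, this proves \eqref{eq:goal}.
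\end{proof}

\subsection{Proofs of the threshold results stated in Section \ref{s:gin}}\label{p:gin}

\begin{proof}[Proof of Proposition \ref{t:low}]
Start from $\{o\}$ and suppose that the process survives. We bound $\eps$ from below. Let $m(t)=\E|A_t|\le e^{\eps t}$. By additivity and transitivity, $m$ is submultiplicative, so survival forces $m(t)\ge1$ for all $t$. Let $\xi_t$ be the indicator vector of $A_t$ and $F(t)=\E\langle\xi_t,R\xi_t\rangle$. Then $m'=\eps m-F$, and so
\begin{equation}\label{eq:mF}
\eps e^{\eps T}\ge\frac1T\int_0^TF(t)\d t .
\end{equation}
For $t\le1$ we have $\pr(o,j\in A_t)\ge e^{-2}(1-e^{-tr_{oj}})$. Hence $F(t)\ge ct\,q(0)$, and \eqref{eq:mF} with $T=1$ gives $\eps\ge c\,q(0)$.

For the second claim we may assume $\eps\le S(T)\le1/T$, since otherwise there is nothing to prove. For a symmetric $\Gamma$-invariant kernel $U$ commuting with $R$, let $f_U(A)=\langle\xi,U\xi\rangle-U(o,o)|A|$, where $\xi=1_A$. The drift of $\xi$ is $(R-\delta I)\xi-\xi\cdot R\xi$, where the dot is the pointwise product. The flip rate at a vertex exceeds its drift by $2\delta\xi$. It follows that
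\[
\Gen f_U=2f_{(R-\delta I)U}+2(RU)(o,o)|A|-2\langle\xi\cdot R\xi,U\xi\rangle .
\]
Take $U_s=e^{2\eps s}RH_{2s}$, for which $\partial_sU_s=2(R-\delta I)U_s$. Integrate the derivative of $s\mapsto\E f_{U_s}(A_{t-s})$ over $[0,t]$. Since $f_U(\{o\})=0$, this gives
\begin{equation}\label{eq:duh}
F(t)=2\int_0^te^{2\eps s}\big[q(2s)\,m(t-s)-\Theta(t-s,s)\big]\d s,
\end{equation}
where $\Theta(t,s):=\E\langle\xi_t\cdot R\xi_t,RH_{2s}\xi_t\rangle$. The first term contributes at least $S(2t)$.

Let $\tilde q(s)=\sup_{i,j}(RH_s)(i,j)$. We claim that for $t\le T$,
\begin{equation}\label{eq:tree}
\Theta(t,s)\le CS(2t)\Big(\tilde q(2s)+\int_0^t\tilde q(2s+t_2)\d t_2\Big).
\end{equation}
Dominate $\xi_t$ by the branching random walk of Section \ref{s:nimfa}. Then $\Theta$ is at most the expected sum of $r_{ij}\,(RH_{2s})(i,l)$ over ordered triples of particles, with positions $i,j,l$. The first two particles are distinct, since $r_{ii}=0$.

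We use the moment formula for branching random walks, which sums over the genealogies of the particles. Split times are integrated with respect to Lebesgue measure. At each split either of the two branches may be the newborn, and that branch takes one $R$-step. Along the branches, positions follow independent walks with kernel $H$. The weight is $\exp(\eps\cdot\text{total length})\le e^3$.

Let the first two particles separate at time $t-t_1$. If the third particle equals one of them, its factor is at most $\tilde q(2s)$, and $r_{ij}$ has mean $q(2t_1)$. Otherwise the third particle leaves one of at most two lines at some time $t-t_2$. Given these lines, its factor has mean equal to an entry of $RH_{2s+t_2}$ or of $R^2H_{2s+t_2}$. Both are at most $\tilde q(2s+t_2)$. The mean of $r_{ij}$ is then a diagonal entry of $R^2H_{2t_1}$ or of $R^3H_{2t_1}$. Both are at most $q(2t_1)$. Integrating over $t_1$ and $t_2$ proves \eqref{eq:tree}.

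We have $H_s=e^{-s}I+\int_0^se^{-(s-x)}RH_x\d x$ and $r_{ij}\le\sqrt{q(0)}$. Therefore
\[
\tilde q(s)\le e^{-s}\sqrt{q(0)}+\int_0^se^{-(s-x)}q(x)\d x .
\]
Using \eqref{eq:tree} and $S(3T)\le3S(T)$, we get for $t\le T$
\[
\int_0^t\Theta(t-s,s)\d s\le CS(2t)\int_0^{3T}(1+s)\tilde q(s)\d s\le CS(2t)\big(\sqrt{q(0)}+TS(T)\big).
\]
By \eqref{eq:duh}, $F(t)\ge\big(1-C\sqrt{q(0)}-CTS(T)\big)S(2t)$. We may assume that the prefactor is positive. Insert this in \eqref{eq:mF}, and use $S(2t)\ge S(t)$ and $e^{-\eps T}\ge1-TS(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first prove the lower bound in (I) and (II). Fix a small universal $x\in(0,1)$. If $\sqrt{q(0)}>x$, then $\eps_c\ge cx^2\ge cx^2\eps_*$. Otherwise $T=xT_*$ satisfies $T\ge1$ and $TS(T)\le x$. Proposition \ref{t:low} and the concavity of $S$ then give $\eps_c\ge S(T)/4\ge x\eps_*/4$.

For the upper bounds, recall that $\omega(T)\le1/T+S(T)$, and that $S(T)\le\eps_*T/T_*$ for $T\ge T_*$. Apply Theorem \ref{t:unif} with $T=T_*\vee(1/w)$ for (I), and with $T=T_*$ for (II).

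We turn to (III). Take $T=T_*/\sqrt\vartheta$. Since $q$ is non-increasing and $\int_0^{T_*}t\,q(t)\d t\le1$,
\[
S(T)\le\eps_*+Tq(T_*)=(1+\sqrt\vartheta)\,\eps_*,\qquad
\omega(T)\le\frac{2+T^2q(T_*)}T=3\sqrt\vartheta\,\eps_* .
\]
If $\eps_*=O(w)$, then eventually $T\ge1/w$. So under either hypothesis, Theorem \ref{t:unif} gives $\Err\le(1+o(1))\eps_*$.

For the matching lower bound let $\hat q(s)=T_*^2q(sT_*)$. This function is non-increasing and has integral $1$ on $[0,1]$, so $\hat q(s)\le1/s$ there. It is log-convex, and $\hat q(1)=\vartheta\to0$. Interpolating between $s/2$ and $1$ shows that $\hat q(s)\to0$ for each fixed $s\in(0,1]$. Hence
\[
1\ge S(sT_*)/\eps_*\ge1-\hat q(s)\to1 .
\]
Also $T_*\ge q(0)^{-1/2}\to\infty$. For fixed $x\in(0,1)$, Proposition \ref{t:low} with $T=xT_*$ and dominated convergence give $\liminf\eps_c/\eps_*\ge1-Cx$. Letting $x\to0$ and using $\eps_c\le\Err$ completes the proof.
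\end{proof}

\end{document}
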